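\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\X}[1][n]{X^{[#1]}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\St}{{\rm St}}
\newcommand{\Co}{{\rm H}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}

\title{\textbf{An effective criterion for finite generation of self-similar groups of finite type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We show that topological finite generation is decidable for all self-similar groups of finite type,
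level-transitive or not. For patterns of depth $d$ the criterion is checked on level $d+r$, where $r$ is
the number of generators of a product of Schur multipliers determined by the patterns. For every $r$
there is a group for which no smaller level suffices. In the level-transitive case the decision can be
made in polynomial time. We also compute the minimal number of generators, and prove Radi's conjecture
that the stabilizer of level $d-1$ always has torsion abelianization.

\vspace{0.3cm} \noindent \textbf{Keywords}: self-similar group, finite generation, branch group,
profinite group, Schur multiplier
\end{abstract}

\section{Introduction}

A finite group $\Pa$ of automorphisms of a regular rooted tree truncated at depth $d$ defines a profinite
group $G_\Pa$, which consists of the tree automorphisms whose local action below each vertex lies in
$\Pa$. These are the self-similar groups of finite type, or finitely constrained groups, introduced by
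Grigorchuk \cite{G:solved}. They include the closure of the Grigorchuk group and, more generally, the
closures of self-similar groups that are regular branch over a level stabilizer \cite{S:Hausd}. Grigorchuk
asked which of them are topologically finitely generated \cite[Problem~7.3(i)]{G:solved}.

The question was answered for transitive patterns of depth $1$ by Bondarenko \cite{B:fgwreath}, for binary
patterns of depth $2$ by \v{S}uni\'c \cite{S:pattern}, and for binary groups of maximal Hausdorff dimension
by Penland and \v{S}uni\'c \cite{PS}. The general criterion is due to Bondarenko and Samoilovych
\cite[Theorem~3]{BS}: a level-transitive group $G=G_\Pa$ is finitely generated if and only if, for some
$n\geq d$, the commutator subgroup of $\St_G(d-1)$ contains $\St_G(n-1)$ modulo $\St_G(n)$. No bound on $n$
is given there, so this test can only confirm finite generation. A second test \cite[Proposition~4]{BS} can
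only refute it. Together they settle the binary patterns of depth at most $4$, but for some groups neither
test ever succeeds (see Section~\ref{sec_examples}). More recently Radi \cite[Theorem~1]{Radi} proved that a
level-transitive group of finite type is finitely generated if and only if it is just-infinite, and if and
only if it is strongly complete, provided that the abelianization of $\St_G(d-1)$ is torsion. He conjectured
that this proviso always holds \cite[Conjecture~2]{Radi}.

In this paper we give an effective answer to Grigorchuk's question with no assumption on the action. To the
patterns we attach finitely many open subgroups of $G$, which we call limit groups.
Theorem~\ref{thm_main} states that an infinite group $G$ of finite type is finitely generated if and only if
$\St_G(d-1)$ fixes no end of the tree and lies in the commutator subgroup of every limit group. The last
condition only has to be checked on one level $d+r$, where $r$ is computed from Schur multipliers. Thus
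finite generation is decidable. As far as we know, this is new even for level-transitive groups. For such
groups we also bound the level $n$ in the criterion of \cite{BS}, and we give a polynomial time test that
involves only the patterns (Theorem~\ref{thm_pencil}). The level $d+r$ cannot be lowered, whatever the value
of $r$ (Theorem~\ref{thm_sharp}). In addition, we prove Radi's conjecture with an explicit bound on the
exponent (Theorem~\ref{thm_exponent}), and show that the minimal number of generators is attained on a
computable level (Theorem~\ref{thm_rank}).

Two ideas are taken from \cite{BS}. One is to obstruct finite generation by summing a character over a level.
The other is to build generators from directed automorphisms and to isolate one section by a commutator; this
technique comes from the theory of branch groups (see also \cite{Segal,B:fgwreath}). The new ingredients are
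the limit groups, the use of Schur multipliers, and generators that serve an unbounded number of orbits at
once.

\section{Groups of finite type and their limit groups}

In this section we fix the notation, define the limit groups, and prove the statement that reduces all
commutator conditions to a single level.

\vspace{0.2cm}\textbf{Notation.} Let $X$ be a finite alphabet with $|X|\geq 2$, let $X^{*}$ be the tree of
words over $X$, and let $\X[n]$ be the subtree of words of length at most $n$. An \textit{end} is a
right-infinite word. Automorphisms act on the left, and the \textit{section} $g_{(v)}$ is defined by
$g(vw)=g(v)g_{(v)}(w)$. For $K\leq\Aut X^{*}$ we write $K_n=K|_{\X[n]}$. For $\Pa\leq\Aut\X[d]$, $d\geq1$, put
\[
G_{\Pa}=\{g\in\Aut X^{*} : g_{(v)}|_{\X[d]}\in\Pa \mbox{ for all } v\in X^{*}\}.
\]
Throughout, $G=G_\Pa$ and $\Pa$ is \textit{minimal}, which means $\Pa=G_d$. Any pattern group can be
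effectively replaced by a minimal one \cite[Section~2]{BS}, and then every $G_n$ is computable. We write
$\St(n)$ for the stabilizer of the $n$-th level in $G$, and
\[
S=\St(d-1).
\]

Finite generation of profinite groups is understood topologically, and $\rk K$ is the minimal number of
generators of $K$. The symbols $[A,B]$ and $A^q$ denote the closed subgroups generated by the commutators and
by the $q$-th powers. A \textit{character} is a continuous homomorphism to the discrete group $\QZ$. The Schur
multiplier $\Co_2(Y,\mathbb{Z})$ of a finite group $Y$ is denoted by $M(Y)$. We use the following theorem of
Schur (see \cite{Karp}): if $Z$ is a central subgroup of a finite group $E$ and $Z\leq[E,E]$, then $Z$ is a
quotient of $M(E/Z)$.

\vspace{0.2cm}\textbf{Branching.} Let $v*h$ be the automorphism that acts as $h$ on $vX^{*}$ and trivially
elsewhere. Then
\begin{equation}\label{eq_conj}
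g(v*h)g^{-1}=g(v)*\bigl(g_{(v)}hg_{(v)}^{-1}\bigr).
\end{equation}
If $h\in S$, then the patterns of $v*h$ at the vertices outside $vX^{*}$ are trivial, so $v*h\in S$. It
follows that
\begin{equation}\label{eq_branch}
\St(k+m)=\prod_{v\in X^m} v*\St(k)\qquad\mbox{for } k\geq d-1,\ m\geq 0.
\end{equation}
In particular, $G$ is finite if and only if $S=1$. If $G$ is infinite, then $\St(k)\neq\St(k+1)$ for all
$k\geq d-1$. Since $S$ is closed, it also contains every product $\prod_{u\in U}u*h_u$, where $h_u\in S$ and
$U$ is an \textit{antichain}, that is, a set of words none of which is a prefix of another.

\vspace{0.2cm}\textbf{Limit groups.} Call a group $K$ \textit{intermediate} if $S\leq K\leq G$. Such a group
is determined by the finite group $K_{d-1}\cong K/S$. For $v\in X^{*}$ put
\[
K_{(v)}=\{g_{(v)} : g\in K,\ g(v)=v\}.
\]
This group is again intermediate, and $K_{(vw)}=(K_{(v)})_{(w)}$. For a letter $x$, the restriction of
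$K_{(x)}$ to $\X[d-1]$ consists of the sections at $x$ of those patterns in $\Pa$ that fix $x$ and restrict
into $K_{d-1}$. Hence one can compute the finite graph whose vertices are the groups $S_{(v)}$, $v\in X^{*}$,
and whose arrows are $K\stackrel{x}{\rightarrow}K_{(x)}$.

A group $H$ is a \textit{limit group} if $H=S_{(v)}$ for infinitely many words $v$. Equivalently, $H$ can be
reached from a directed cycle of the graph. If $H$ is a limit group, so is every $H_{(x)}$. Choose one limit
group from each $G$-conjugacy class that contains one, and let $M$ be the direct product of the multipliers
$M(H/S)$ of the chosen groups. We will use three computable numbers:
\begin{itemize}
\item $r=\rk M$;
\item $\lambda$, the composition length of $M$;
\item $\ell$, the least number such that $S_{(v)}$ is a limit group whenever $|v|\geq\ell$.
\end{itemize}

The group $S$ fixes an end $x_1x_2\ldots$ if and only if $S_{(x_1\ldots x_{i-1})}$ fixes $x_i$ for every $i$.
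So a fixed end exists exactly when a cycle can be reached from $S$ in the subgraph formed by the arrows
$K\stackrel{x}{\rightarrow}K_{(x)}$ such that $K$ fixes $x$. This is decidable as well.

\vspace{0.2cm}\textbf{The level-transitive case.} Suppose that $G$ is level-transitive and fix $x\in X$. Since
$S\leq S_{(u)}$, we have $S_{(v)}\leq S_{(uv)}$ for all $u,v$. Thus the groups $S_{(x^j)}$ increase with $j$,
and for some $j\leq\log_2[G:S]$ they reach a group $H$ with $H_{(x)}=H$. Since $S$ is normal in $G$, we have
$S_{(g(v))}=g_{(v)}S_{(v)}g_{(v)}^{-1}$ for $g\in G$. Hence for $|v|\geq j$ the group $S_{(v)}$ is conjugate
to $H$, and comparing indices gives $S_{(v)}=S_{(uv)}$ for all $u$. Therefore all limit groups are conjugate
to $H$, and
\[
M=M(H/S),\qquad \ell\leq\log_2|\Pa|,\qquad r\leq\lambda\leq\tfrac12(\log_2|\Pa|)^2.
\]
The last inequality follows from Green's bound $|M(Y)|\leq p^{a(a-1)/2}$ for $|Y|=p^a$, applied to the Sylow
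subgroups of $H/S$ (see \cite{Karp}). On each level $S$ has at most $[G:S]$ orbits, all of the same size. So
$S$ fixes no end. Also, the number of orbits is eventually constant, so $H$ is transitive on $X$.

\vspace{0.2cm}\textbf{Transfer of characters.} Let $K$ be intermediate, let $O$ be the $K$-orbit of a word $v$,
and choose $t_u\in K$ with $t_u(v)=u$ for $u\in O$, where $t_v=1$. A character $\psi$ of $K_{(v)}$ gives the
character
\[
\psi^v(g)=\sum_{u\in O}\psi\bigl((t_{g(u)}^{-1}gt_u)_{(v)}\bigr)
\]
of $K$. Its values lie in the image of $\psi$. If $\psi$ vanishes on $\St(k)$, $k\geq d-1$, then $\psi^v$
vanishes on $\St(k+|v|)$. By \eqref{eq_conj}, for $s\in S$ we have
\begin{equation}\label{eq_transfer}
\psi^v(v*s)=\psi(s),\qquad \psi^v(w*s)=0\ \mbox{ for } w\in X^{|v|}\setminus O.
\end{equation}

\vspace{0.2cm}\textbf{Reduction to one level.} Note that $S_n\leq[K_n,K_n]$ is equivalent to
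$S\leq[K,K]\St(n)$.

\begin{proposition}\label{prop_level}
Let $\Fa$ be a set of intermediate groups such that $K_{(x)}\in\Fa$ for all $K\in\Fa$ and $x\in X$. Let $M_\Fa$
be the product of the groups $M(K/S)$, where $K$ runs over representatives of $\Fa$ up to conjugacy in $G$. Let
$r_\Fa=\rk M_\Fa$, and let $\lambda_\Fa$ be the composition length of $M_\Fa$. Suppose that
$S\leq[K,K]\St(d+r_\Fa)$ for all $K\in\Fa$. Then for all $K\in\Fa$
\[
S\leq[K,K]\qquad\mbox{and}\qquad \St(d-1+\lambda_\Fa)\leq[S,K].
\]
\end{proposition}
\begin{proof}
Let $q$ be a prime or zero. Put $N_K=[S,K]S^q$, where $S^0=1$, and let $\lambda_q$ be the composition length
of $M_\Fa/M_\Fa^q$. We first prove the following claim.

\smallskip
\textit{If $S\leq[K,K]\St(d+\lambda_q)$ for all $K\in\Fa$, then $\St(d-1+\lambda_q)\leq N_K$ for all
$K\in\Fa$.}
\smallskip

Put $n=d+\lambda_q$. The subgroup $S/N_K\St(n)$ of the finite group $K/N_K\St(n)$ is central, lies in the
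commutator subgroup, and is killed by $q$. By Schur's theorem it is a quotient of $M(K/S)/M(K/S)^q$. So the
composition length of the latter group bounds the number of strict inclusions in the chain
\[
S=N_K\St(d-1)\geq N_K\St(d)\geq\ldots\geq N_K\St(n).
\]
The chains of conjugate groups are conjugate, and each chain has $\lambda_q+1$ steps. Hence there is $k$ with
$d-1\leq k\leq n-1$ such that
\begin{equation}\label{eq_stop}
\St(k)\leq N_K\St(k+1)\quad\mbox{for all } K\in\Fa.
\end{equation}
If $g\in K$ fixes $x$ and $s\in S$, then $[x*s,g]=x*[s,g_{(x)}]$. Therefore $x*N_{K_{(x)}}\leq N_K$. Applying
\eqref{eq_stop} to the groups $K_{(x)}$ and using \eqref{eq_branch}, we get
\[
\St(k+1)=\prod_{x\in X}x*\St(k)\leq\prod_{x\in X}x*\bigl(N_{K_{(x)}}\St(k+1)\bigr)\leq N_K\St(k+2).
\]
Thus \eqref{eq_stop} holds for all larger $k$ too. Since $N_K$ is closed, it contains $\St(k)$, and the claim
follows.

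For a prime $p$ we have $\lambda_p\leq r_\Fa$. So the claim applies with $q=p$ and gives
$S\leq[K,K]\St(d+r_\Fa)\leq[K,K]S^p$. The image of $S$ in $K/[K,K]$ is therefore a profinite abelian group with
no quotient of prime order. Hence it is trivial, and $S\leq[K,K]$. Now the claim applies with $q=0$ and gives
the second inclusion.
\end{proof}

\section{Finite generation of groups $G_{\Pa}$}

We now prove the criterion and then turn it into a polynomial time test for level-transitive groups.

\begin{theorem}\label{thm_main}
Let $G$ be an infinite self-similar group of finite type given by patterns of depth $d$, and let
$S=\St_G(d-1)$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $G$ is finitely generated.
\item[(b)] $S$ fixes no end, and $[S,S]$ is open in $G$.
\item[(c)] $S$ fixes no end, and $S\leq[H,H]$ for every limit group $H$.
\item[(d)] $S$ fixes no end, and $S_{d+r}\leq[H_{d+r},H_{d+r}]$ for every limit group $H$.
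\end{enumerate}
If they hold, then $[S,S]$ contains $\St_G(d-1+\lambda+\ell)$.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(c). Assume that (c) fails. We construct infinitely many continuous homomorphisms from $S$ to
one finite group. Then $S$ is not finitely generated, and neither is $G$, because $S$ is open.

Suppose that $S$ fixes an end, and let $v_n$ be its prefix of length $n$. The maps
$\rho_n(g)=g_{(v_n)}|_{\X[d]}$ are homomorphisms from $S$ to $\Pa$. Take $a\in S\setminus\St(d)$. The element
$v_n*a$ lies in the kernel of $\rho_m$ for $m<n$, but not in the kernel of $\rho_n$. So the $\rho_n$ are
pairwise distinct.

Suppose that $S\not\leq[H,H]$ for a limit group $H$. Take a character $\psi$ of $H$ that is nonzero on $S$, and
let $k\geq d-1$ be the largest number such that $\psi$ is nonzero on $\St(k)$. For each $v$ with $S_{(v)}=H$ we
have the character $\psi^v$ of $S$, with values in the finite group $\psi(H)$. It vanishes on $\St(k+|v|+1)$,
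and by \eqref{eq_transfer} it does not vanish on $\St(k+|v|)$. Since $|v|$ takes infinitely many values, we
obtain infinitely many homomorphisms.

\smallskip
(c)$\Rightarrow$(d) is clear.

\smallskip
(d)$\Rightarrow$(b). By Proposition~\ref{prop_level}, applied to the set of limit groups,
$\St(d-1+\lambda)\leq[S,S_{(v)}]$ for every $v\in X^\ell$. By \eqref{eq_conj} we have
$v*[S,S_{(v)}]\leq[S,S]$. Now \eqref{eq_branch} gives $\St(d-1+\lambda+\ell)\leq[S,S]$. This also proves the
last assertion of the theorem.

\smallskip
(b)$\Rightarrow$(a). Fix $k\geq d-1$ with $\St(k)\leq[S,S]$. By K\"onig's lemma there is $L\geq1$ such that $S$
fixes no word of length $L$. For each $z\in X^L$ choose $s_z\in S$ with $s_z(z)\neq z$.

First we construct an antichain $U$ that meets every $G$-orbit on each of the levels $L,2L,3L,\ldots$. Order
every level lexicographically, and let $\Sigma$ be the set of words that are least in their $G$-orbits. Every
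prefix of a word in $\Sigma$ is in $\Sigma$. Let $\sigma\in\Sigma$ have length $jL$ with $j\geq1$. Write
$\sigma=\sigma'z$ with $z\in X^L$, and put
\[
\hat\sigma=\sigma's_z(z)=(\sigma'*s_z)(\sigma).
\]
This word lies in the orbit of $\sigma$ and differs from $\sigma$, so $\hat\sigma\notin\Sigma$. On the other
hand, every proper prefix of $\hat\sigma$ whose length is divisible by $L$ is a prefix of $\sigma'$, and so
belongs to $\Sigma$. Therefore the set $U$ of all words $\hat\sigma$ is an antichain with the required
property.

For $z\in X^L$ define a homomorphism $\theta_z:S\rightarrow S$ by
\[
\theta_z(h)=\prod_{u\in U}(uz)*h.
\]
Choose abstract finitely generated subgroups $E\leq G$ and $F\leq S$ with $E\,\St(k+2L)=G$ and
$F\,\St(k+L)=S$. Let $\Gamma$ be the abstract group generated by $E$ and the groups $\theta_z(F)$, $z\in X^L$.
We prove by induction that $\Gamma\,\St(n)=G$ for all $n\geq k+2L$, which means that $\Gamma$ is dense. The
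base case holds by the choice of $E$. Assume the equality for $n$ and put $\Delta=\Gamma\,\St(n+1)$. It suffices
to show that $\St(n)\leq\Delta$.

Let $m$ be the multiple of $L$ with $k\leq n-m<k+L$; note that $m\geq2L$. Take any $u_0\in U\cap X^{m-L}$ and
$z\in X^L$, and put $w=u_0z$. The element $c=\prod_{u\in U\setminus\{u_0\}}u*s_z$ belongs to $G$, so there is
$\gamma\in\Gamma$ that agrees with $c$ on $\X[n]$. Let $f,f'\in F$. Modulo $\St(n+1)$ we may discard the factors
of $\theta_z(f)$ and $\theta_z(f')$ with $|uz|>n$. Among the remaining words $uz$, the element $\gamma$ fixes
$w$ and sends every other one to $us_z(z)$. The words $uz$ and $us_z(z)$, $u\in U$, are pairwise distinct and
form an antichain. Hence, by \eqref{eq_conj},
\[
\bigl[\gamma\theta_z(f)\gamma^{-1},\,\theta_z(f')\bigr]\equiv
w*\bigl[\gamma_{(w)}f\gamma_{(w)}^{-1},\,f'\bigr]\pmod{\St(n+1)}.
\]
Both $F$ and $\gamma_{(w)}F\gamma_{(w)}^{-1}$ map onto $S/\St(k+L)$, and $w*\St(k+L)\leq\St(n+1)$. So $\Delta$
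contains $w*[S,S]$, and in particular $w*\St(n-m)$.

Every $G$-orbit on $X^m$ contains a word $w$ of the above form. The groups $\Gamma$ and $G$ have the same orbits
on $X^m$, because $m\leq n$. Conjugating by $\Gamma$, we find that $v*\St(n-m)\leq\Delta$ for all $v\in X^m$. By
\eqref{eq_branch}, $\St(n)\leq\Delta$. This completes the induction, and shows that
\begin{equation}\label{eq_gens}
\rk G\leq\rk G_{k+2L}+|X|^L\rk S_{k+L}.\qedhere
\end{equation}
\end{proof}

Finiteness of $G$ and condition (d) are both decidable, so we obtain the following.

\begin{corollary}\label{cor_decidable}
There is an algorithm that takes any pattern group $\Pa$ over any finite alphabet and decides whether $G_\Pa$
is finitely generated.
\end{corollary}

\begin{remark}
The condition of \cite[Theorem~3]{BS} at a level $n\geq d$ reads $\St(n-1)\leq[S,S]\St(n)$. Since
$x*[S,S]\leq[S,S]$, formula \eqref{eq_branch} carries it from $n$ to $n+1$, so it is equivalent to
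$\St(n-1)\leq[S,S]$. Thus for level-transitive groups the equivalence of (a) and (b) is the theorem of
Bondarenko and Samoilovych. Theorem~\ref{thm_main} shows that their condition only has to be checked for
\[
n=d+\lambda+\ell\leq d+\log_2|\Pa|+\tfrac12(\log_2|\Pa|)^2 .
\]
\end{remark}

For self-replicating pro-$p$ groups the limit groups can be replaced by $G$ itself. This gives an effective
converse to \cite[Proposition~4]{BS}.

\begin{corollary}\label{cor_prop}
Let $G$ be a pro-$p$ group of finite type such that $G_{(x)}=G$ for all $x\in X$, and let
$n=d+\rk M(G_{d-1})$. Then $G$ is finitely generated if and only if $S_n\leq[G_n,G_n]$.
\end{corollary}
\begin{proof}
We may assume that $G$ is infinite. Necessity follows from condition (c). Conversely,
Proposition~\ref{prop_level} with $\Fa=\{G\}$ gives $S\leq[G,G]$. So the Frattini subgroup of the pro-$p$ group
$G$ is open.
\end{proof}

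Condition (d) involves a tree with $|X|^{d+r}$ leaves. For level-transitive groups one can stay at depth $d$.
Fix $x\in X$ and let $H$ be the limit group with $H_{(x)}=H$ found in Section~2. Write $\Co^2(Y)$ for
$\Co^2(Y,\QZ)$, and define
\[
\alpha,\beta:\Co^2(H_{d-1})\rightarrow\Co^2(H_d)
\]
as follows. The map $\alpha$ is the inflation. The map $\beta$ is the pullback along the homomorphism
$\St_{H_d}(x)\rightarrow H_{d-1}$, $a\mapsto a_{(x)}$, followed by the corestriction from $\St_{H_d}(x)$ to
$H_d$. Let $t$ be an indeterminate.

\begin{theorem}\label{thm_pencil}
A level-transitive group $G=G_\Pa$ is finitely generated if and only if $S_d\leq[H_d,H_d]$ and the map
\[
\beta-t\alpha:\Co^2(H_{d-1})[t]\rightarrow\Co^2(H_d)[t]
\]
is injective. If $\Pa$ is given by the list of its elements, this can be decided in time polynomial in $|\Pa|$
and $|X|^d$.
\end{theorem}
\begin{proof}
We use standard properties of continuous cohomology \cite{NSW}. Let $W$ be the group of $H$-invariant
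characters of $S$. Since $H$ is transitive on $X$ and $H_{(x)}=H$, restriction to $x*S$ identifies the group of
$H$-invariant characters of $\St(d)=\prod_{y\in X}y*S$ with $W$. Under this identification, restriction from $S$
to $\St(d)$ becomes the map $\partial:W\rightarrow W$, $(\partial\chi)(s)=\chi(x*s)$. The normal subgroups $S$ and
$\St(d)$ of $H$ give exact sequences
\begin{gather*}
\Hom(H,\QZ)\xrightarrow{\ {\rm res}\ }W\xrightarrow{\ \tau\ }\Co^2(H_{d-1})\longrightarrow\Co^2(H),\\
\Hom(H,\QZ)\xrightarrow{\partial\circ{\rm res}}W\xrightarrow{\ \tau'\ }\Co^2(H_d)\longrightarrow\Co^2(H),
\end{gather*}
where $\tau$ and $\tau'$ are the transgressions. We have
\begin{equation}\label{eq_tg}
\tau'\partial=\alpha\tau,\qquad \tau'=\beta\tau.
\end{equation}
The first equality is naturality of transgression. For the second, let $\chi\in W$. The character
$g\mapsto\chi(g_{(x)})$ of $\St(d)$ is invariant under $\St_H(x)$, and its transgression is the pullback of
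$\tau\chi$ to $\St_{H_d}(x)$. Its norm from $\St_H(x)$ to $H$ is the $H$-invariant character corresponding to
$\chi$. Up to sign, transgression is the cup product with the class of the extension, so by the projection
formula it takes the norm to the corestriction. This proves \eqref{eq_tg}.

By Theorem~\ref{thm_main}, $G$ fails to be finitely generated if and only if $S\not\leq[H,H]$, that is, if and
only if $\tau$ is not injective.

Suppose that $\chi\neq0$ and $\tau\chi=0$. By continuity $\partial^i\chi=0$ for large $i$. The classes
$e_i=\tau\partial^i\chi$ satisfy $e_0=0$ and $\beta e_{i+1}=\alpha e_i$ by \eqref{eq_tg}. So $\sum e_it^i$ lies in
the kernel of $\beta-t\alpha$. If this polynomial is zero, consider the last nonzero character $\partial^i\chi$.
It extends to $H$ and vanishes on $\St(d)$, whence $S_d\not\leq[H_d,H_d]$.

Conversely, $S_d\not\leq[H_d,H_d]$ implies $S\not\leq[H,H]$. It remains to treat the case when a nonzero
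polynomial $\sum e_it^i$ lies in the kernel. After multiplying by $t$ we may assume that $e_0=0$. By downward
induction we find $\chi_i\in W$ with $\tau\chi_i=e_i$ and $\partial\chi_i=\chi_{i+1}$, starting from $\chi_i=0$ for
large $i$. Given $\chi_{i+1}$, the class $\alpha e_i=\beta e_{i+1}=\tau'\chi_{i+1}$ becomes zero in $\Co^2(H)$.
Hence so does $e_i$, and $e_i=\tau\chi$ for some $\chi\in W$. Then $\tau'(\chi_{i+1}-\partial\chi)=0$, so
$\chi_{i+1}-\partial\chi=\partial(\psi|_S)$ for a character $\psi$ of $H$. Put $\chi_i=\chi+\psi|_S$. In the end
$\tau\chi_0=0$, and $\chi_0\neq0$ because some $e_i=\tau\partial^i\chi_0$ is nonzero.

Finally, $H_d$ is found from $\Pa$ in at most $\log_2|\Pa|+1$ steps. The two cohomology groups and the maps
$\alpha,\beta$ are obtained from the bar complexes in degrees at most $3$ by means of Smith normal forms, which
takes polynomial time \cite{KB}. If the kernel of $\beta-t\alpha$ is nonzero, it contains an element of prime
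order $p$ dividing $|\Pa|$. So it suffices, for each such $p$, to restrict $\alpha$ and $\beta$ to the
$p$-torsion subgroups and compute the rank of the matrix $\beta-t\alpha$ over $\mathbb{F}_p(t)$.
\end{proof}

\section{Abelianization and the number of generators}

The next theorem proves Conjecture~2 of \cite{Radi}, which asserts that $S/[S,S]$ is torsion.

\begin{theorem}\label{thm_exponent}
For every self-similar group $G=G_\Pa$ of finite type, the exponent of $S/[S,S]$ divides $[G:S]\cdot|\Pa|$.
\end{theorem}
\begin{proof}
Put $e=[G:S]$. Let $K$ be an intermediate group and let $\chi$ be a $K$-invariant character of $S$. Composing
$\chi$ with the transfer $K\rightarrow S/[S,S]$ gives an extension of $[K:S]\chi$ to $K$. So $e\chi$ extends to a
character of $K$. We claim that every such extension $\psi$ satisfies $|\Pa|\psi=0$. The theorem is the case
$K=S$, since characters separate the points of $S/[S,S]$.

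We prove the claim for all $K$ at once, by induction on the least $k\geq d-1$ such that $\chi$ vanishes on
$\St(k)$. If $k=d-1$, then $\psi$ factors through $K/S$, whose order divides $|\Pa|$. Let $k\geq d$, and let $x$
run over representatives of the $K$-orbits on $X$. The character $\chi_x(s)=\chi(x*s)$ of $S$ is
$K_{(x)}$-invariant and vanishes on $\St(k-1)$. Extend $e\chi_x$ to a character $\psi_x$ of $K_{(x)}$. By
induction $|\Pa|\psi_x=0$, and so its transfer $\psi_x^x$ to $K$ is killed by $|\Pa|$ as well. By
\eqref{eq_transfer}, the character $\psi-\sum_x\psi_x^x$ of $K$ vanishes on $x*S$ for each representative $x$.
Hence it vanishes on the conjugates of these subgroups, which generate $\St(d)$. It therefore factors through
$K_d\leq\Pa$ and is killed by $|\Pa|$. Thus $|\Pa|\psi=0$.
\end{proof}

Recall that a profinite group is \textit{strongly complete} if all its subgroups of finite index are open.

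\begin{corollary}
A self-similar group of finite type is finitely generated if and only if it is strongly complete. For
level-transitive groups both properties are equivalent to being just-infinite.
\end{corollary}
\begin{proof}
Finitely generated profinite groups are strongly complete \cite{NS}. If $G$ is not finitely generated, the proof
of (a)$\Rightarrow$(c) gives infinitely many open subgroups of bounded index. A strongly complete group has only
finitely many subgroups of each finite index \cite{SW}, so $G$ is not strongly complete. The second statement is
\cite[Theorem~1]{Radi}, whose torsion hypothesis holds by Theorem~\ref{thm_exponent}.
\end{proof}

To find the number of generators we need one result that depends on the classification of finite simple groups.
It is a special case of \cite[Lemma~12]{LT}. \textit{Let $V$ be a nonabelian minimal normal subgroup of a finite
group $Y$ whose chief length is at most $|V|^{2/5}$. If $t\geq2$ and $\rk Y/V\leq t$, then $\rk Y\leq t$.}

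\begin{theorem}\label{thm_rank}
If $G=G_\Pa$ is finitely generated, then one can compute from $\Pa$ a level $n_0$ such that
$\rk G=\rk G_{n_0}$. In particular, $\rk G$ is computable.
\end{theorem}
\begin{proof}
Assume that $G$ is infinite. Put $k=d-1+\lambda+\ell$, so that $\St(k)\leq[S,S]$, and keep $L$ and $s_z$ from the
proof of Theorem~\ref{thm_main}. By \eqref{eq_gens} and Schreier's inequality $\rk S\leq[G:S]\rk G$, we can compute
a number $D\geq\rk S$. Choose $n_0>k$ such that
\begin{equation}\label{eq_n0}
2^{\lfloor (n-k)/L\rfloor}>\max\{D,\ (n+3)\log_2|X|\}\qquad\mbox{for all } n\geq n_0.
\end{equation}
Put $t=\rk G_{n_0}$. The group $G_{k+1}$ is nonabelian, so $t\geq2$. Since $\rk G=\sup_n\rk G_n$, it is enough to
prove the following and apply it along a chief series. Let $n\geq n_0$, let $Y$ be a quotient of $G_{n+1}$, and
let $V$ be a minimal normal subgroup of $Y$ contained in the image of $\St(n)$. If $\rk Y/V\leq t$, then
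$\rk Y\leq t$.

If $V$ is abelian and has no complement, it has no proper supplement and there is nothing to prove. We exclude
this case. Put $m=n-k$. For $v\in X^m$ let $R_v$ be the image of $v*S$ in $Y$. These groups commute with each
other and generate a normal subgroup $R$. We have $V\leq[R,R]$ by \eqref{eq_branch}. The group $R$ does not
centralize $V$. Indeed, otherwise $V$ is abelian and has a complement $C$; then $R=V\times(C\cap R)$ and
$[R,R]\leq C$, a contradiction. By minimality, $[V,R]=V$ and $C_V(R)=1$.

The groups $V_v=[V,R_v]\leq V\cap R_v$ generate $V$, and $R_u$ centralizes $V_v$ for $u\neq v$. The intersection of
$V_v$ with the product of the other $V_u$ is centralized by $R$, so it is trivial. Hence
$V=\prod_{v\in O}V_v$ is a direct product of nontrivial groups, where by minimality $O$ is a single $G$-orbit on
$X^m$. If $uz$ is a prefix of $v\in O$ with $|z|=L$, then $u*s_z$ fixes $u$ and moves $uz$. Therefore the
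stabilizers of the prefixes of $v$ of lengths $0,L,2L,\ldots$ strictly decrease, and
$|O|\geq2^{\lfloor m/L\rfloor}$.

Let $V$ be nonabelian. Then $|V|\geq60^{|O|}$, and \eqref{eq_n0} gives
\[
|V|^{2/5}\geq2^{|O|}\geq|X|^{n+3}\geq\log_2|\Aut\X[n+1]|\geq\log_2|Y|.
\]
So $\rk Y\leq t$ by the result quoted above.

Let $V$ be abelian, and fix $v\in O$. As a $G$-module, $V$ is induced from the $\St_G(v)$-module $V_v$. The normal
subgroup $v*S$ of $\St_G(v)$ fixes no nontrivial element of $V_v$. By Shapiro's lemma and the
inflation--restriction sequence,
\[
|\Co^1(G,V)|=|\Co^1(\St_G(v),V_v)|\leq|\Co^1(v*S,V_v)|\leq|V_v|^{D}<|V_v|^{|O|}=|V|.
\]
The complements to $V$ in $Y$ correspond to the $1$-cocycles of $Y/V$ with values in $V$. So there are at most
$|V|\cdot|\Co^1(G,V)|<|V|^2$ of them. A generating $t$-tuple of $Y/V$ has $|V|^t\geq|V|^2$ lifts to $Y$. Each lift
generates either $Y$ or a complement, and each complement contains exactly one lift. Hence some lift generates
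$Y$.
\end{proof}

\section{A few examples}\label{sec_examples}

The examples below illustrate the conditions of Theorem~\ref{thm_main} and show that its level is optimal.

\vspace{0.2cm}\textbf{Intransitive groups.} Let $d=1$ and $1\neq\Pa\leq\Sym(X)$. The only limit group is $S=G$,
and $r=0$. So the infinitely iterated wreath product of $\Pa$ is finitely generated if and only if $\Pa$ is perfect
and fixes no letter. For transitive $\Pa$ this was proved in \cite{B:fgwreath}. The group $A_5$ acting on two
copies of a five-point set gives a finitely generated group with $2^n$ orbits on the $n$-th level. The example of
\cite[Remark~2]{BS}, where $A_5$ has a fixed letter, shows that the condition on ends cannot be omitted.

\vspace{0.2cm}\textbf{Limit groups cannot be replaced by $G$.} The \textit{label} of $g$ at $v$ is the permutation
$g_{(v)}|_X$. Let $|X|=3$ and let $G$ consist of the automorphisms whose labels all have the same sign. This is a
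level-transitive group given by patterns of depth $2$, and $G_{(x)}=G$ for all $x$. Its limit group $H$ is the
iterated wreath product of $C_3$ and has index $2$. It is not finitely generated, and so neither is $G$. However,
the automorphism whose labels all equal a fixed transposition inverts $H/[H,H]$, so $S\leq H=[G,G]$. Thus
Corollary~\ref{cor_prop} fails outside the class of pro-$p$ groups, and neither Theorem~3 nor Proposition~4 of
\cite{BS} decides this example at any finite level.

\vspace{0.2cm}\textbf{Binary alphabet.} For $|X|=2$ and $d=2,3,4$ the multiplier of $\Aut\X[d-1]$ has rank
$0,1,4$. So when $G_{d-1}=\Aut\X[d-1]$, Corollary~\ref{cor_prop} prescribes the levels $n=2,4,8$. These agree with
the largest levels that were needed to refute finite generation in the computations of \cite[Section~4]{BS}.

\vspace{0.2cm}\textbf{Optimality of the level.} The level $d-1$ never suffices, since $S_{d-1}=1$. This settles
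the case $r=0$. The other values of $r$ are covered by the next theorem.

\begin{theorem}\label{thm_sharp}
For every $r\geq1$ there is a level-transitive group $G$ given by patterns of depth $d=2$ such that $G$ is its only
limit group, $\rk M(G/S)=r$, the group $G_{d+r-1}$ is perfect, and $G$ is not finitely generated. In particular,
$d+r$ cannot be replaced by $d+r-1$ in Theorem~\ref{thm_main}.
\end{theorem}
\begin{proof}
Put $B_0=B_{r+1}={\rm SL}_2(5)$ and $B_1=\ldots=B_r=A_5$. For $b\in B_i$ let $\bar b$ be its image in $A_5$. Recall
that these groups are perfect, $M(A_5)=C_2$, and $M({\rm SL}_2(5))=1$. Choose distinct primes
$q_0,\ldots,q_{r+1}$ congruent to $1$ modulo $60$. Let $F_i$ be a faithful absolutely irreducible $B_i$-module over
$\mathbb{F}_{q_i}$, obtained by reducing a complex representation of degree $2$ or $3$. Put
\[
B=B_0\times\ldots\times B_{r+1},\qquad X=F_0\times\ldots\times F_{r+1},\qquad Q=X\rtimes B.
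\]
The group $Q$ is perfect and acts faithfully on $X$ by affine maps, with $B$ as the stabilizer of the letter $0$.
Note that $|X|$ is odd. Since $|X|$ and $|B|$ are coprime, $M(Q)$ is the product of $M(B)=C_2^r$ and the groups of
coinvariants $(\Lambda^2F_i)_{B_i}$. By Schur's lemma each of the latter has order $1$ or $q_i$. Hence
$\rk M(Q)=r$.

For an automorphism with labels in $Q$, let $b_i(v)$ be the $B_i$-component of its label at $v$. Let $G$ consist of
all such automorphisms for which
\[
\bar b_i(vx)=\bar b_{i+1}(v)\quad(0\leq i\leq r),\qquad b_0(vx)=b_0(v0)
\]
for all $v\in X^{*}$ and $x\in X$. These conditions are preserved by products, so $G$ is a group of finite type
given by patterns of depth $2$. Every label at a vertex admits a compatible choice of labels at its children. Thus
$G/S=Q$, and every pattern satisfying the conditions occurs in $G$. The group $G$ is level-transitive, because it
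contains all automorphisms whose labels are translations.

The group $S_{(0)}/S$ contains $X\rtimes B_{r+1}$. Let $K$ be intermediate with $B_{i+1}\leq K/S$, where
$0\leq i\leq r$. Consider the patterns with a label $b\in B_{i+1}$ at the root and one and the same label
$b'\in B_i$ at all its children, where $\bar b'=\bar b$. They fix the letter $0$, so $B_i\leq K_{(0)}/S$. Since the
groups $S_{(0^j)}$ increase, they reach $G$. So $G$ is the only limit group, and $G_{(v)}=G$ for all $v$.

For a word $u$ let $z_u\in S$ have the label $-1\in B_0$ at all children of $u$, and trivial labels elsewhere. If
$g\in G$ and $v\in X^r$, then $\bar b_0(v0)=\bar b_{r+1}(\varnothing)$. Hence
$b_0(v0)b_{r+1}(\varnothing)^{-1}$ lies in the center $\{\pm1\}$ of ${\rm SL}_2(5)$, and
\[
g\mapsto\prod_{v\in X^r}b_0(v0)\,b_{r+1}(\varnothing)^{-1}
\]
is a continuous homomorphism $G\rightarrow\{\pm1\}$. It sends $z_v$ to $-1$ for $v\in X^r$. So $S\not\leq[G,G]$, and
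$G$ is not finitely generated by Theorem~\ref{thm_main}.

It remains to show that $G_{r+1}$ is perfect. Since $G_1=Q$ is perfect, it suffices to check for $1\leq j\leq r$
that every character $\psi$ of $G_{j+1}$ vanishes on $\St(j)/\St(j+1)$. This subgroup is generated by copies of
$X\rtimes B_{r+1}$, one for each vertex $w\in X^j$, and by the elements $z_u$ with $u\in X^{j-1}$. The stabilizer of
$w$ acts on the copy at $w$ through its label at $w$, which can be any element of $Q$. Since
$[X\rtimes B_{r+1},Q]=X\rtimes B_{r+1}$, the character $\psi$ vanishes on all these copies. Modulo these copies the
involutions $z_u$ are conjugate to each other. So $\psi$ takes the same value $\varepsilon$ on all of them, and
$2\varepsilon=0$.

For $b\in{\rm SL}_2(5)$ define $\delta(b)$ as follows. Its labels on level $i$, $0\leq i\leq j$, all equal the image
of $b$ in $B_{j-i}$, and its deeper labels are trivial. Then $\delta$ is a homomorphism from ${\rm SL}_2(5)$ to $G$.
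Since $j\leq r$, we have $\delta(-1)=\prod_{u\in X^{j-1}}z_u$. The group ${\rm SL}_2(5)$ is perfect, so
$|X|^{j-1}\varepsilon=\psi(\delta(-1))=0$. As $|X|$ is odd, $\varepsilon=0$.
\end{proof}

\begin{remark}
The alphabet in Theorem~\ref{thm_sharp} grows with $r$. We do not determine how fast the optimal level grows with
$d$ over a fixed alphabet, nor whether the algorithm of Corollary~\ref{cor_decidable} can be made polynomial for
groups that are not level-transitive.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B:fgwreath} I.\,V.~Bondarenko, Finite generation of iterated wreath products, \textit{Arch. Math.} 95
(2010), 301--308.

\bibitem{BS} I.\,V.~Bondarenko, I.\,O.~Samoilovych, On finite generation of self-similar groups of finite type,
\textit{Internat. J. Algebra Comput.} 23 (2013), 69--79; arXiv:1409.0125.

\bibitem{G:solved} R.\,I.~Grigorchuk, Solved and unsolved problems around one group, in: \textit{Infinite groups:
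geometric, combinatorial and dynamical aspects}, Progr. Math. 248, Birkh\"auser, 2005, 117--218.

\bibitem{KB} R.~Kannan, A.~Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an
integer matrix, \textit{SIAM J. Comput.} 8 (1979), 499--507.

\bibitem{Karp} G.~Karpilovsky, \textit{The Schur multiplier}, Oxford University Press, 1987.

\bibitem{LT} A.~Lucchini, D.~Thakkar, The minimum generating set problem, arXiv:2306.07633.

\bibitem{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \textit{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{NS} N.~Nikolov, D.~Segal, On finitely generated profinite groups, I: strong completeness and uniform
bounds, \textit{Ann. of Math.} 165 (2007), 171--238.

\bibitem{PS} A.~Penland, Z.~\v{S}uni\'c, Finitely constrained groups of maximal Hausdorff dimension,
arXiv:1406.0522.

\bibitem{Radi} S.~Radi, Groups of finite type: classification and structural properties, arXiv:2509.03927.

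\bibitem{Segal} D.~Segal, The finite images of finitely generated groups, \textit{Proc. London Math. Soc.} 82
(2001), 597--613.

\bibitem{SW} M.\,G.~Smith, J.\,S.~Wilson, On subgroups of finite index in compact Hausdorff groups,
\textit{Arch. Math.} 80 (2003), 123--129.

\bibitem{S:Hausd} Z.~\v{S}uni\'c, Hausdorff dimension in a family of self-similar groups, \textit{Geom. Dedicata}
124 (2007), 213--236.

\bibitem{S:pattern} Z.~\v{S}uni\'c, Pattern closure of groups of tree automorphisms, arXiv:1012.1688.

\end{thebibliography}

\end{document}
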